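\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}{\noindent{\it Proof:} }

\begin{document}
\title{The potential of a special Lagrangian moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

McLean \cite{Mac} proved that a compact special Lagrangian submanifold $L$ of a Calabi-Yau $n$-fold $X$ moves in a smooth family $M$ of dimension $b_1(L)$, which carries the ${\cal L}^2$ metric of harmonic 1-forms. In 1997 Hitchin \cite{H} found the structure behind this metric. Locally $M$ is a Lagrangian submanifold of $H^1(L,\R)\times H^{n-1}(L,\R)$. It is the graph of the derivative of a convex function $\phi$, which we call the {\it potential}, and the metric is the Hessian $\phi''$. He conjectured that this Lagrangian is itself special, which means that
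\begin{equation}
\det\phi''=\mbox{constant}, \label{MA}
\end{equation}
and showed that this is what makes the semi-flat mirror of Strominger, Yau and Zaslow \cite{SYZ} a Calabi-Yau manifold.

Equation (\ref{MA}) holds if $n\le2$, and for complex Lagrangian submanifolds of hyperk\"ahler manifolds \cite{H,H2}. Matessi \cite{M1,M2} showed that it can fail for 3-tori. His ambient manifolds, like those of Bryant \cite{Br}, are thin neighbourhoods built by the Cauchy-Kowalevski theorem. This leaves two questions, and we know of no earlier answer to either. The first is: ``If not (\ref{MA}), then what condition does the potential satisfy?'' The second is: ``Is the conjecture true when $X$ is compact?'' That is the case with which mirror symmetry is concerned, and there the metric is Yau's and cannot be prescribed.

We answer the first question by proving a converse to Hitchin's theorem. For {\it every} compact oriented $L$ of dimension $n\ge3$, {\it every} finite jet of a function with positive Hessian is the jet of a potential (Theorem 1). So no differential equation at all can be added to that theorem, whatever the topology of $L$. If $L$ may be chosen, then the potentials are exactly the real-analytic germs with positive Hessian (Theorem 2). For a given $L$, on the other hand, one cannot in general replace jets by germs: if $b_1(L)>2n$, almost no analytic germ occurs (Theorem 3).

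The answer to the second question is no, in every dimension $n\ge3$. We shall give simply connected projective manifolds with holonomy $SU(n)$, foliated outside a set of small volume by embedded special Lagrangian tori, for which (\ref{MA}) fails (Theorem 4). They are of Kummer type, and we compute the leading term of the failure explicitly. For this we need the first correction to the flat metric on the resolution of an orbifold whose singular strata intersect. It turns out that this can be found without any gluing, from the inequality of the arithmetic and geometric means.

\section{The potential}

Let $X$ be a K\"ahler manifold with complex structure $J$, metric $g$, K\"ahler form $\omega$ and a non-vanishing holomorphic $n$-form $\Omega$. Define a function $\Theta$ by
$$\omega^n/n!=\Theta\,(-1)^{n(n-1)/2}(i/2)^n\,\Omega\wedge\bar\Omega .$$
We call $X$ {\it Calabi-Yau} if $\Theta\equiv1$. It need not be compact or complete. We write $d^c\rho=-d\rho\circ J$, so that $dd^c=2i\partial\bar\partial$.

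An $n$-dimensional submanifold $L$ is {\it special Lagrangian} if $\omega$ and $\im\Omega$ restrict to zero on it. We always take $L$ to be compact, connected, without boundary and oriented by $\re\Omega$. If $W$ is tangent to $L$, then on $L$
\begin{equation}
-\iota(JW)\omega=W^\flat,\qquad \iota(JW)\im\Omega=\iota(W)\re\Omega,\qquad \iota(JW)\re\Omega=0. \label{id}
\end{equation}

We recall the constructions of McLean and Hitchin in a form which allows parameters. Suppose that $\Theta=1$ along $L$, so that $\re\Omega$ restricts to the volume form. Identify a neighbourhood of $L$ with a neighbourhood of the zero section of $TL$, in such a way that the fibre direction $y\in T_xL$ is the normal vector $Jy$. There we can write $\omega=-d\lambda$ and $\im\Omega=d\beta$, with $\lambda$ and $\beta$ vanishing at the points of $L$. Let $\Pi$ be the projection from forms to cohomology given by the Hodge theory of some fixed metric. For a small vector field $Y$ on $L$, with graph $s_Y$, put
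$$\Phi(Y)=(s_Y^*d\lambda,\ s_Y^*d\beta,\ \Pi s_Y^*\lambda).$$
By (\ref{id}) the derivative at $Y=0$ is $Y\mapsto(dY^\flat,d{*}Y^\flat,\Pi Y^\flat)$. This is an isomorphism from $C^{1,\alpha}$ vector fields to triples consisting of an exact 2-form and an exact $n$-form of class $C^{0,\alpha}$ and an element of $H^1=H^1(L,\R)$. So for small $u\in H^1$ there is a unique small $Y_u$ with $\Phi(Y_u)=(0,0,u)$. Its graph $L_u$ is special Lagrangian, and we set
$$v(u)=[\beta|_{L_u}]\in H^{n-1}(L,\R)=(H^1)^*.$$

Let $JW_a$ be the normal velocity of $L_u$ as $u$ moves in the direction $a$. By (\ref{id}) the forms $W_a^\flat$ and $\iota(W_a)\re\Omega$ are closed, and represent $a$ and $\partial_av$. Hence
$$\langle a,\partial_bv\rangle=\int_{L_u}g(W_a,W_b)\re\Omega .$$
This is symmetric, which gives Hitchin's theorem: $v=d\phi$. The {\it potential} of $L$ is the germ $\phi$ at $0\in H^1$, normalized by $\phi(0)=0$ and $d\phi(0)=0$. It does not depend on the choices made. At $u=0$ the field $W_a$ is dual to the harmonic form $\theta_a$ in the class $a$, so $Y_u=W_u+O(|u|^2)$ and $\phi''(0)$ is the ${\cal L}^2$ inner product.

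The implicit function theorem gives two further facts.
\vskip .25cm
\noindent (a) For each $k$ there is an $l$ with the following property. If $\omega=dd^c\rho$ and $\lambda=d\rho\circ J$, then $Y_u$ and $v(u)$ remain defined when $\rho$ is perturbed slightly in $C^l$, and they are $C^k$ functions of $(\rho,u)$.
\vskip .15cm
\noindent (b) If $X$ is Calabi-Yau, then $g$ and $L$ are real-analytic by elliptic regularity, so the tubular neighbourhood and $\lambda,\beta$ can be taken analytic. The pair $(\lambda,\beta)$ then lies in the Banach space ${\cal O}(U)$ of pairs of bounded holomorphic forms on some neighbourhood $U$ of $L$ in a complexification of the $2n$-manifold $TL$. Allowing $Y$ to be complex, $\Phi$ is a holomorphic function of $(\lambda,\beta,Y)$. Hence $v=\Pi s_{Y_u}^*\beta$ is a holomorphic function of $(\lambda,\beta,u)$ near the given point. In particular $\phi$ is analytic.
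\vskip .25cm

We need to know how $\phi$ responds to a change in the K\"ahler potential. If $P$ is a function on $TL$ which is a homogeneous polynomial of degree $d$ on each fibre, define a polynomial of degree $d$ on $H^1$ by
$$I_d(P)(a)=\int_LP(W_a)\vol .$$

\begin{prop}\label{var}
Suppose that $\omega=dd^c\rho$ with $\rho=O(|y|^2)$, and that $\Theta=1$ along $L$. Let $f=P+O(|y|^{d+1})$, where $P$ has degree $d\ge3$. Then replacing $\rho$ by $\rho+f$ changes $\phi$ by $-I_d(P)+O(|u|^{d+1})$.
\end{prop}

\pf The functions $\rho+sf$, $0\le s\le1$, have the same 2-jet along $L$, so the construction above applies to all of them. Fix $u$, and let $JW$ be the normal velocity of $L_u$ as $s$ varies. The class of $\lambda$ on $L_u$ is constant, so $W^\flat+df\circ J$ is exact on $L_u$. Since $\partial_sv=[\iota(W)\re\Omega]$ and $\iota(W_a)\re\Omega$ is closed,
\begin{align*}
\langle a,\partial_sv\rangle&=\int_{L_u}W_a^\flat\wedge\iota(W)\re\Omega=\int_{L_u}W^\flat\wedge\iota(W_a)\re\Omega\\
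&=-\int_{L_u}df(JW_a)\re\Omega=-\partial_a\int_{L_u}f\re\Omega .
\end{align*}
The last step uses the third identity in (\ref{id}). Thus $\partial_s\phi(u)=-\int_{L_u}f\re\Omega$, both sides being zero at $u=0$. Now substitute $Y_u=W_u+O(|u|^2)$ and integrate over $s$.

\section{Harmonic 1-forms}

To preserve the equation $\Theta=1$ we shall only be able to use polynomials $P$ which are harmonic on each fibre. Call a metric on $L$ {\it $k$-spanning} if, for $2\le d\le k$, every homogeneous polynomial of degree $d$ on $H^1$ is $I_d(P)$ for some smooth fibrewise harmonic $P$. This is an open condition. A flat torus is not 2-spanning.

If $\zeta\in T_xL\otimes\C$ is a null vector, then $y\mapsto\re g(\zeta,y)^d$ is harmonic. The image of $I_d$ on harmonic polynomials is finite-dimensional and therefore closed. So by concentrating $P$ near $x$ we see that it contains
\begin{equation}
a\mapsto\re\,\theta_a(\zeta)^d. \label{null}
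\end{equation}

\begin{prop}\label{metric}
Let $L$ be a compact connected oriented manifold of dimension $n\ge3$, let $k\ge2$, and let $G_0$ be a positive definite quadratic form on $H^1$. Then there is a $k$-spanning metric on $L$ whose ${\cal L}^2$ form is $G_0$.
\end{prop}

The idea is to concentrate the metric along curves, much as Colin de Verdi\`ere \cite{CdV} does in order to prescribe eigenvalues.
\vskip .25cm
\pf Regard classes in $H_1(L,\Z)$ as linear forms on $H^1$. Choose finitely many $\gamma_i$ whose $d$-th powers span the homogeneous polynomials of degree $d$, for $2\le d\le k$. The convex cone generated by squares of integral classes is dense in the semidefinite cone, so it contains all positive definite forms. Apply this to $G_0$ minus a small multiple of $\sum\gamma_i^2$. After enlarging the list we get $G_0=\sum c_i\gamma_i^2$ with all $c_i>0$. Since the $\gamma_i^2$ span, we can write $G=\sum c_i(G)\gamma_i^2$, with $c_i$ affine and positive, for all $G$ in a closed ball about $G_0$.

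As $n\ge3$ and $L$ is oriented, the $\gamma_i$ are represented by disjoint embedded circles with disjoint closed tubular neighbourhoods $N_i=(\R/\Z)\times D^{n-1}$. Let $s$ be the circle coordinate, and take a metric $g_0$ which is the flat product on each $N_i$. Let $\chi_i\ge0$ be supported in the interior of $N_i$, independent of $s$ and of integral 1. Put
$$g=\Big(\epsilon+\sum c_i(G)\chi_i\Big)^{2/(n-2)}g_0 .$$
If $\theta$ is a closed form in the class $a$, then $\int\chi_i\,\theta(\partial_s)=\gamma_i(a)$. So, with norms and integrals on the right taken with respect to $g_0$,
$$\int_L|\theta|^2_g\vol_g=G(a)+\sum c_i(G)\int\chi_i\,|\theta-\gamma_i(a)ds|^2+\epsilon\int|\theta|^2 .$$
We can choose a representative, linear in $a$ and independent of $\epsilon$, which equals $\gamma_i(a)ds$ on each $N_i$. The harmonic form $\theta_a$ minimizes the left hand side. Therefore the ${\cal L}^2$ form of $g$ is $G+O(\epsilon)$, and
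$$\int\chi_i\,|\theta_a-\gamma_i(a)ds|^2\le C\epsilon|a|^2,$$
uniformly in $G$.

Summing over a basis of $H^1$, we find a point of $N_i$ at which $\theta_a=\gamma_i(a)ds+O(\sqrt\epsilon\,|a|)$ for all $a$. At this point take $\zeta=\partial_s+\sqrt{-1}\,\partial_{x}$, where $x$ is a Euclidean coordinate on the disc. Then (\ref{null}) is $\gamma_i^d+O(\sqrt\epsilon)$, so $g$ is $k$-spanning for small $\epsilon$.

Finally, a continuous map of a closed ball which moves each point by less than the radius has the centre in its image, by Brouwer's theorem. So for some $G$ the ${\cal L}^2$ form of $g$ is exactly $G_0$.

\section{Prescribing jets}

We can now prove the converse of Hitchin's theorem.

\begin{theorem}
Let $L$ be a compact connected oriented manifold of dimension $n\ge3$, and let $k\ge2$. Let $p$ be a polynomial of degree at most $k$ on $H^1(L,\R)$, with no constant or linear term and with positive definite quadratic part. Then $L$ has a special Lagrangian embedding in a Calabi-Yau $n$-fold for which $\phi=p+O(|u|^{k+1})$.
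\end{theorem}

\pf We first construct approximate solutions for all polynomials $q$ of this type near $p$, then correct them, and then adjust $q$.

By Proposition \ref{metric} there is a $k$-spanning metric $g_p$ whose ${\cal L}^2$ form is $p''(0)$. Fix an analytic structure on $L$. By Moser's theorem we may assume, after an isotopy, that the volume form of $g_p$ is analytic. A trace-free variation of the metric is a fibrewise harmonic quadratic polynomial $P$, and to first order it changes the ${\cal L}^2$ form by $-I_2(P)$. As $I_2$ is onto, there is a smooth family of $k$-spanning metrics $g_q$, all with the same volume form, such that the ${\cal L}^2$ form of $g_q$ is $q''(0)$.

Let $\Omega$ be the holomorphic extension of the volume form to a complexification of $L$, and identify a neighbourhood of $L$ with one in $TL$ as in Section 2. The function $\rho=\frac12g_q(y,y)$ is a K\"ahler potential near $L$. It makes $L$ special Lagrangian with induced metric $g_q$, and it satisfies $\Theta=1+O(|y|)$. The corresponding $\phi$ agrees with $q$ to order 2.

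Suppose that $d\ge3$ and $\Theta=1+O(|y|^{d-2})$. Adding a fibrewise polynomial $P$ of degree $d$ to $\rho$ changes $\Theta$ by $\Delta_yP+O(|y|^{d-1})$, where $\Delta_y$ is the Laplacian of $g_q$ on the fibres. This operator maps polynomials of degree $d$ onto those of degree $d-2$, so we can achieve $\Theta=1+O(|y|^{d-1})$. We are still free to add a harmonic $P$. If $d\le k$, Proposition \ref{var} and the spanning property allow us to choose it so that $\phi$ agrees with $q$ in degree $d$, the lower terms being unchanged. All these choices can be made by right inverses which depend smoothly on $q$.

Take $l\ge k$ as in (a), and stop at $d=l+1$. We obtain a smooth family $\rho_q$ for which $\Theta=1+O(|y|^l)$ and $\phi$ has $k$-jet $q$. Restrict $q$ to a small closed ball about $p$, so that (a) applies uniformly.

We now solve the equation exactly on the tube $|y|\le\delta$, where $|y|$ is measured by $g_p$. Let $\Delta$ be the Laplacian of the K\"ahler metric $dd^c\rho_q$. The function $\rho_q+w$ has $\Theta\equiv1$ if
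\begin{equation}
\Delta w=\Theta(\rho_q)^{-1}-1-R(dd^cw), \label{dir}
\end{equation}
where $R$ is a polynomial with smooth coefficients and no terms of degree less than 2. Let $\Vert\cdot\Vert_j$ be the $C^{j,\alpha}$ norm on the tube after lengths are multiplied by $\delta^{-1}$. Near $L$ we have $\Delta|y|^2\ge c>0$. So by the maximum principle the solution of $\Delta w=h$ with zero boundary values satisfies $\sup|w|\le C\delta^2\sup|h|$. The rescaled tubes have uniformly bounded geometry, so the local Schauder estimates give
$$\Vert w\Vert_l\le C\delta^2\Vert h\Vert_{l-2}.$$
The components of $dd^cw$ in fixed, unscaled frames therefore have $\Vert\cdot\Vert_{l-2}$ norm at most $C\Vert h\Vert_{l-2}$. Also $\Vert\Theta(\rho_q)^{-1}-1\Vert_{l-2}\le C\delta^l$. Thus for small $\delta$, equation (\ref{dir}) is a fixed point problem for a contraction in $h$, on a ball of radius $O(\delta^l)$. Its solution $w_q$ is smooth, depends continuously on $q$ and satisfies $\Vert w_q\Vert_l\le C\delta^{l+2}$.

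Cut off $w_q$ between $|y|=\delta/2$ and $|y|=\delta$, and add it to $\rho_q$. The new K\"ahler potential differs from $\rho_q$ by $O(\delta^2)$ in the unscaled $C^l$ norm on a fixed neighbourhood of $L$, and it is Calabi-Yau on $X=\{|y|<\delta/2\}$. By (a), its special Lagrangian $L_0$ is a graph of size $O(\delta^2)$ and so lies in $X$. Again by (a), the $k$-jet of the potential of $L_0$ is a continuous function of $q$, which tends uniformly to $q$ as $\delta\to0$. By Brouwer's theorem, for small $\delta$ it takes the value $p$.
\vskip .25cm
\noindent{\it Remarks:}

\noindent 1. The hypothesis $n\ge3$ is necessary. If $n=1$, then $\phi''$ is the reciprocal of the length of $L_u$, which is constant. If $n=2$, then $\phi''(a,b)=\int a\wedge*b$ with $*^2=-1$. The intersection form is unimodular, so $\det\phi''=1$ in an integral basis.

\noindent 2. The neighbourhoods in \cite{Br,M1,M2,Do} are built by Cauchy-Kowalevski or Cartan-K\"ahler arguments, which need a nowhere vanishing vector field on $L$. Solving a Dirichlet problem avoids that restriction.

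\section{Prescribing germs}

It is natural to ask for the whole of $\phi$ and not only a jet. This is possible if the deformations of $L$ all fit inside a hypersurface, on which we can then pose Cauchy data. The device is the one used by Matessi \cite{M1,M2} to prescribe families of tori.

\begin{theorem}
A germ $\phi$ at $0\in\R^m$, with $\phi(0)=0$ and $d\phi(0)=0$, is the potential of a compact special Lagrangian submanifold of some Calabi-Yau manifold if and only if it is real-analytic and $\phi''(0)>0$. One can always take $L=T^m\times S^3$.
\end{theorem}

\pf Necessity was shown in Section 2. For the converse let $\psi$ be the Legendre transform of $\phi$. Give $S^3$ the round metric of volume 1. Let $N$ be its complexification, identified analytically near $S^3$ with $TS^3$, and let $\eta$ be the fibre variable. Let $\Omega_N$ extend the volume form. On $(\C/\Z)^m\times N$, with $z_j=x_j+iy_j$, put
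$$\Omega=dz_1\wedge\dots\wedge dz_m\wedge\Omega_N,\qquad \rho_0=\psi(y)+\tfrac12(\det\psi''(y))^{-1/3}|\eta|^2 .$$
Near $L=\{y=0,\eta=0\}$ the form $dd^c\rho_0$ is positive, and $\Theta(\rho_0)=1$ along $\{\eta=0\}$.

Take a nowhere vanishing analytic vector field on $S^3$, and let $\Sigma$ be the hypersurface on which $\eta$ is orthogonal to it. The expression $\Theta(\rho)$ is affine in the second derivative of $\rho$ transverse to $\Sigma$, and the coefficient is non-zero by ellipticity. So the Cauchy-Kowalevski theorem gives a solution of $\Theta(\rho)=1$ which agrees with $\rho_0$ to first order along $\Sigma$. By uniqueness the local solutions patch together near $L$. Along $\{\eta=0\}$ the function $\rho_0$ already satisfies the equation, so there $\rho$ has the same 2-jet as $\rho_0$. In particular $\rho$ defines a Calabi-Yau metric near $L$.

On $T^m\times\{y\}\times S^3$ the form $\im\Omega$ vanishes and $d\rho\circ J$ restricts to $\sum(\partial\psi/\partial y_j)dx_j$. These submanifolds are therefore special Lagrangian, with $u=d\psi(y)$. By (\ref{id}), $v=y$. Hence the potential is $\phi$.
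\vskip .25cm

For a given $L$ there is an obstruction. The ambient structure depends on functions of $2n$ variables, while $\phi$ is a function of $b_1(L)$ variables. The metric entropy of Kolmogorov and Tikhomirov \cite{KT} turns this count into a proof.

\begin{theorem}
Suppose that $m=b_1(L)>2n$. In linear coordinates on $H^1$ let
$$\phi=\tfrac12|u|^2+\sum_{|I|\ge3}c_Iu^I,$$
where the $c_I$ are independent and uniformly distributed in $[-1,1]$. Then almost surely $\phi$ is not the potential of any special Lagrangian embedding of $L$ in a Calabi-Yau $n$-fold.
\end{theorem}

\pf Fix an analytic structure on $L$. Smooth diffeomorphisms between compact analytic manifolds can be approximated by analytic ones, so we need only consider analytic embeddings. Choose neighbourhoods $U_1\Supset U_2\Supset\cdots$ shrinking to $L$ in the complexification of $TL$. For some $j$, the pair $(\lambda,\beta)$ of a given embedding has norm at most $j$ in ${\cal O}(U_j)$.

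By Montel's theorem, the set of such pairs is separable in ${\cal O}(U_{j+1})$. By (b) and Cauchy's estimates it is therefore a countable union of sets ${\cal S}$ with the following property. For some $r<1$, the map $(\lambda,\beta)\mapsto d\phi$ is Lipschitz on ${\cal S}$, from the norm of ${\cal O}(U_{j+1})$ to the sup norm on the polydisc of radius $r$ in $\C^m$. It is enough to treat one ${\cal S}$.

Cover $\bar U_{j+1}$ by finitely many coordinate polydiscs, each relatively compact in a concentric one which is relatively compact in $U_j$. To specify an element of ${\cal S}$ to within $(r/2)^d$, it suffices to give its Taylor coefficients of degree $O(d)$ in these polydiscs, each to $O(d)$ binary places. There are $O(d^{2n})$ such coefficients. So ${\cal S}$ is a union of at most $\exp(Cd^{2n+1})$ sets of diameter at most $(r/2)^d$.

On each of these sets, Cauchy's inequality confines every Taylor coefficient of $\phi$ of degree at most $d$ to an interval of length $C2^{-d}$. For large $d$ there are at least $cd^m$ coefficients with $3\le|I|\le d$. So the germs which come from ${\cal S}$ lie in a set of probability at most
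$$\exp(Cd^{2n+1})\,(C2^{-d})^{cd^m}.$$
This tends to zero as $d\to\infty$, since $m>2n$.
\vskip .25cm
\noindent{\it Remark:} We have not determined which $L$ with $b_1(L)\le2n$ realize all analytic germs. In particular, for $L=T^n$ our result concerns finite jets only.

\section{Kummer metrics}

We turn to compact manifolds. Let $n\ge3$ and $\tau>0$. Put $E=\C/(\Z+i\tau\Z)$ and $A=E^n$, with coordinates $z_j=x_j+iy_j$ and flat K\"ahler form $\omega_0$. We give $A$ and its subtori their invariant probability measures. Let $\Gamma$ be the group which changes the signs of an even number of the $z_j$. It acts freely outside the union $S$ of the sets
$$S_{ij}=\{z_i,z_j\in E[2]\},\qquad i<j,$$
where $E[2]$ denotes the four points of order dividing 2.

The quotient $A/\Gamma$ has a Calabi-Yau resolution (see \cite{CH}), which we construct as follows. The quotient is a double cover of $({\bf P}^1)^n$, branched over the divisors $R_i=\{z_i\in E[2]\}$. Blow up the intersections $R_i\cap R_j$, one pair at a time, each time replacing all the $R_i$ by their strict transforms. The branch divisor becomes smooth, and each centre has codimension 2 and multiplicity 2. So the double cover $X$ is smooth and projective, and $dz_1\wedge\dots\wedge dz_n$ extends to it without zeros. The translations by $E[2]^n$ lift to $X$.

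The complement of the exceptional set has fundamental group $\pi_1(A)\rtimes\Gamma$. This is generated by the involutions $(z_i,z_j)\mapsto(a-z_i,a'-z_j)$, with $a,a'$ periods of $E$. Each is represented by a small loop around an exceptional divisor, so $X$ is simply connected. There are no $\Gamma$-invariant holomorphic $p$-forms on $A$ with $0<p<n$, and hence none on $X$. By the decomposition theorem \cite{Bea}, every Ricci-flat K\"ahler metric on $X$ has holonomy $SU(n)$.

Let $H$ be the class on $X$ induced by $\omega_0$. It is a positive multiple of the pull-back of ${\cal O}(1,\dots,1)$. Since $X$ was obtained by blowing up, there is an effective divisor $D$, invariant under $E[2]^n$ and with support the whole exceptional set, such that $H-tD$ is ample for small $t>0$. Let $\omega_t$ be Yau's metric in this class.

Fixing the coordinates other than $z_i,z_j$ at points outside $E[2]$ gives a Kummer surface $K_{ij}\subset X$. On it $D$ is a positive combination of the sixteen exceptional curves, so
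$$b_{ij}=b_{ji}=-\frac{D^2\cdot K_{ij}}{H^2\cdot K_{ij}}>0.$$
Put $b=\sum_{i<j}b_{ij}$. We have $H^{n-1}\cdot D=0$, and $H^{n-2}$ is a multiple of $\sum K_{ij}$. It follows that
\begin{equation}
c_t=\frac{(H-tD)^n}{H^n}=1-bt^2+O(t^3),\qquad \frac{(H-tD)^2\cdot K_{ij}}{H^2\cdot K_{ij}}=1-b_{ij}t^2. \label{coh}
\end{equation}

By the $\partial\bar\partial$-lemma for currents on $X$, the pull-back of $\omega_t$ to $A\setminus S$ is $\omega_0+dd^c\varphi_t$ for some smooth function $\varphi_t$. As $S$ has codimension 2, this extends to an $\omega_0$-plurisubharmonic function on $A$, which we normalize to have mean zero. By the uniqueness of Yau's metric it is invariant under $E[2]^n$.

We use the following theorem of Tosatti \cite{To}. If a smooth path of ample classes on a projective Calabi-Yau manifold ends at the class of a nef and big line bundle, then the Ricci-flat metrics converge smoothly on compact sets outside the null locus of that bundle. In our case the null locus is the support of $D$.

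Let $\nu$ be the uniform probability measure on the sixteen points $E[2]^2$, and let ${\cal G}$ be the function of mean zero on $E^2$ with $\Delta{\cal G}=\nu-1$. Here $\Delta$ is the Euclidean Laplacian.

\begin{prop}\label{green}
As $t\to0$, the functions $t^{-2}\varphi_t$ converge smoothly on compact subsets of $A\setminus S$ to
$$f=\sum_{i<j}b_{ij}\,{\cal G}(z_i,z_j).$$
\end{prop}

For the Kummer surface itself, gluing methods give much finer information; see \cite{FXY}. The proof below needs no model for the metric near $S$.
\vskip .25cm
\pf Let $h=I+4(\partial^2\varphi_t/\partial z_j\partial\bar z_k)$ be the hermitian matrix of $\omega_t$. On $A\setminus S$ we have $\det h=c_t$, and so $n+\Delta\varphi_t=\tr h\ge nc_t^{1/n}$. On all of $A$, $n+\Delta\varphi_t$ is a positive measure. Hence
$$\mu_t=t^{-2}(\Delta\varphi_t+n-nc_t^{1/n})$$
is a positive measure, and by (\ref{coh}) its mass tends to $b$. It follows that $t^{-2}\varphi_t$ is relatively compact in $L^1$. Along a subsequence $\mu_t\to\mu$ weakly and $t^{-2}\varphi_t\to f$ in $L^1$, where $\Delta f=\mu-b$ and $\mu$ has mass $b$. We have to identify $\mu$.

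Since $\varphi_t\to0$ in $L^1$, the limit in Tosatti's theorem is $\omega_0$. So $h\to I$ smoothly on compact subsets of $A\setminus S$. There we can read $\det h-1=c_t-1$ as a linear elliptic equation for $\varphi_t$, whose operator converges smoothly to $\Delta$. By interior estimates, $t^{-2}\varphi_t\to f$ smoothly on compact subsets of $A\setminus S$, and $\Delta f=-b$ there. Thus $\mu$ is supported on $S$.

Fix $i<j$, and let $h'$ be the corresponding $2\times2$ block of $h$. By Fischer's inequality $c_t\le\det h'\prod_{l\ne i,j}h_{ll}$. Apply the inequality of the means to the $n$ numbers $1$, $\det h'$ and $h_{ll}$ ($l\ne i,j$). This gives
$$\tr h-nc_t^{1/n}\ \ge\ \tr h'-1-\det h' .$$
Now average over a slice $E^2\times\{z'\}$, where $z'$ lies in $U=(E\setminus E[2])^{n-2}$. The mean of $\tr h'$ is 2, because the Laplacian of a plurisubharmonic function of two variables has no atoms. The mean of $\det h'$ is $1-b_{ij}t^2$, by (\ref{coh}). So the right hand side has mean $b_{ij}t^2$. Therefore $\int\chi\,d\mu_t\ge b_{ij}\int\chi$ for every continuous $\chi(z')\ge0$ with compact support in $U$, and the same holds for $\mu$.

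The part of $S$ lying over $U$ is $E[2]^2\times U$. We have shown that the restriction of $\mu$ to this set projects to a measure on $U$ which is at least $b_{ij}$ times the invariant one. These sets are disjoint for different pairs $i<j$, and the total mass of $\mu$ is only $\sum b_{ij}$. So equality holds for every pair, and $\mu$ has no other mass. By invariance under $E[2]^n$ the sixteen components carry equal measures. Thus $\mu$ is the sum of $b_{ij}$ times the uniform probability measure on $S_{ij}$. This determines $f$, independently of the subsequence.

\section{The Monge-Amp\`ere equation}

For a metric on $T^n=\R^n/\Z^n$, let $V$ be the volume and $G$ the matrix of the ${\cal L}^2$ inner product in the basis $[dx_j]$. Flat metrics satisfy $\det G=V^{n-2}$. We need the deviation from this to second order, which is a weak-contrast expansion of the kind familiar in homogenization.

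Write the metric as $\exp\kappa$, where $\kappa=\sum\kappa_\xi e^{i\xi\cdot x}$ is a symmetric matrix. For $\xi\ne0$ let $\kappa_\xi^\perp$ be the restriction of the bilinear form $\kappa_\xi$ to the hyperplane orthogonal to $\xi$.

\begin{prop}\label{second}
For small $\kappa$,
$$\log\det G=(n-2)\log V+\tfrac12\sum_{\xi\ne0}\big(|\kappa_\xi^\perp|^2-|\tr\kappa_\xi^\perp|^2\big)+O(\sup|\kappa|^3).$$
\end{prop}

\pf Put $\sigma=\frac12(\tr\kappa)I-\kappa$ and $\hat\xi=\xi/|\xi|$. Then $G(a,a)$ is the minimum over $w$ of $\int e^\sigma(a+\nabla w)\cdot(a+\nabla w)\,dx$. To first order the minimizing $\nabla w$ is minus the orthogonal projection of $\sigma a$ onto the gradients. So, modulo cubic terms throughout,
$$G(a,a)=\int e^\sigma a\cdot a\,dx-\sum_{\xi\ne0}|\hat\xi\cdot\sigma_\xi a|^2 .$$
Expanding the logarithms,
\begin{align*}
\log\det G&=\tr\sigma_0+\sum_{\xi\ne0}\big(\tfrac12|\sigma_\xi|^2-|\sigma_\xi\hat\xi|^2\big),\\
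\log V&=\tfrac12\tr\kappa_0+\tfrac18\sum_{\xi\ne0}|\tr\kappa_\xi|^2 .
\end{align*}
Since $\tr\sigma_0=\frac12(n-2)\tr\kappa_0$, the linear terms cancel in $\log\det G-(n-2)\log V$. For a given $\xi$, put $T=\tr\kappa_\xi$ and $T'=\hat\xi\cdot\kappa_\xi\hat\xi$. Then
$$|\sigma_\xi|^2=(\tfrac n4-1)|T|^2+|\kappa_\xi|^2,\qquad |\sigma_\xi\hat\xi|^2=\tfrac14|T|^2-\re(\bar TT')+|\kappa_\xi\hat\xi|^2 .$$
So $\xi$ contributes
$$\tfrac12\big(|\kappa_\xi|^2-2|\kappa_\xi\hat\xi|^2+|T'|^2\big)-\tfrac12|T-T'|^2,$$
which is the expression in the statement.
\vskip .5cm

Return now to $X$, with the metric $\omega_t$ and $\Omega=c_t^{1/2}dz_1\wedge\dots\wedge dz_n$. Let $B\subset(\R/\tau\Z)^n$ be the set of points with at most one coordinate in $\frac\tau2\Z$. The group $\Gamma$ acts freely on $B$, and for $u\in B$ the flat special Lagrangian torus $\{y=u\}$ misses $S$. We perturb these tori, as Lu \cite{Lu} did on a related threefold.

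Let $B'$ be a relatively compact, $\Gamma$-invariant open subset of $B$. Apply (a) to the local K\"ahler potential $\frac12|y|^2+\varphi_t$, using Proposition \ref{green}. For small $t$ we get special Lagrangian tori
$$L_{t,u}=\{y=u+Y_{t,u}(x)\},\qquad u\in B',$$
on which $\lambda$ has class $\sum u_j[dx_j]$. Thus $u$ is the affine coordinate of Section 2, up to a translation. Both $Y_{t,u}$ and its $u$-derivatives are $O(t^2)$ in $C^{1,\alpha}$, so the tori foliate an open set. By uniqueness the family is $\Gamma$-equivariant. It therefore descends to a foliation of an open subset of $X$ by embedded tori, parametrized by $B'/\Gamma$. Since $\omega_t^n=c_t\omega_0^n$, the complement has as small a fraction of the volume as we please, if $B'$ is large and $t$ is small.

Let ${\cal G}_p(y_1,y_2)$ be the Fourier coefficient of $e^{4\pi ipx_1}$ in ${\cal G}$. For $p\ne0$ it is the solution on $(\R/\tau\Z)^2$ of
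\begin{equation}
\big(\partial_1^2+\partial_2^2-(4\pi p)^2\big){\cal G}_p=\bar\nu, \label{helm}
\end{equation}
where $\bar\nu$ is the uniform probability measure on the four points $\{0,\tau/2\}^2$. So ${\cal G}_p={\cal G}_{-p}$ is real and symmetric in $y_1,y_2$, and it has a logarithmic pole at the origin. Define a function on $B$ by
$$Q(u)=-2\sum_i\ \sum_{\substack{j<l\\ j,l\ne i}}b_{ij}b_{il}\sum_{p\ge1}\partial_2^2{\cal G}_p(u_i,u_j)\,\partial_2^2{\cal G}_p(u_i,u_l).$$

\begin{theorem}
For every $n\ge3$ and $\tau>0$, the potential of the tori $L_{t,u}$ in the compact simply connected Calabi-Yau $n$-fold $(X,\omega_t)$, which has holonomy $SU(n)$, satisfies
$$\log\det\phi''(u)=\tfrac12(n-2)\log c_t+t^4Q(u)+o(t^4)$$
uniformly on $B'$. If $B'$ is large enough and $t$ is small enough, this is not constant, nor even locally affine. Hence the moduli space is not special, and the semi-flat metric on the mirror is not Ricci-flat.
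\end{theorem}

\pf The torus $L_{t,u}$ is calibrated by $\re\Omega$, so $V=c_t^{1/2}$, and its matrix $G$ is $\phi''(u)$. Passing from $\{y=u\}$ to the graph of $Y_{t,u}$ changes the induced metric only by $O(t^4)$. So by Proposition \ref{green}, in the coordinates $x$ this metric is $\exp\kappa$ with
$$\kappa_{jk}=t^2\Big(\frac{\partial^2f}{\partial x_j\partial x_k}+\frac{\partial^2f}{\partial y_j\partial y_k}\Big)(x+iu)+o(t^2)$$
uniformly. By Proposition \ref{second} only the leading term matters. Write $f=\sum f_\xi(y)e^{i\xi\cdot x}$. The $x$-derivatives contribute a multiple of $\xi\otimes\xi$, which vanishes on $\xi^\perp$. So the leading term of $\kappa_\xi^\perp$ is $t^2$ times the Hessian of $f_\xi$, restricted to $\xi^\perp$.

The non-zero frequencies of $f$ have one or two non-zero entries. If they are in positions $i$ and $j$, then $f_\xi$ depends only on $y_i$ and $y_j$. The $(i,j)$-plane contains $\xi$, so in a suitable orthonormal basis of $\xi^\perp$ the restricted Hessian has a single non-zero entry, on the diagonal. Such a frequency contributes nothing.

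The remaining frequencies are $\xi=4\pi pe_i$, for which $f_\xi=\sum_{j\ne i}b_{ij}{\cal G}_p(y_i,y_j)$. The restricted Hessian is diagonal, with real entries $a_j=b_{ij}\partial_2^2{\cal G}_p(u_i,u_j)$ for $j\ne i$. It contributes
$$\tfrac12\Big(\sum a_j^2-\big(\sum a_j\big)^2\Big)=-\sum_{j<l}a_ja_l .$$
Summing over $i$ and $p\ne0$ gives $Q$, and proves the expansion.

Now restrict to the segment $u=(r,\dots,r)$, $0<r<\tau/2$, which lies in $B$. By symmetry and (\ref{helm}), $\partial_2^2{\cal G}_p(r,r)=\frac12(4\pi p)^2{\cal G}_p(r,r)$. Hence
$$Q(r,\dots,r)=-\frac12\Bigg(\sum_i\sum_{\substack{j<l\\ j,l\ne i}}b_{ij}b_{il}\Bigg)\sum_{p\ge1}(4\pi p)^4\,{\cal G}_p(r,r)^2 .$$
The bracket is positive because $n\ge3$, and ${\cal G}_1$ has a pole at the origin. So $Q\to-\infty$ as $r\to0$, and there are three points of the segment at which the values of $Q$ are not those of an affine function. If $B'$ contains the interval they span and $t$ is small, the same is true of $\log\det\phi''$. Its second derivative is therefore non-zero somewhere, and (\ref{MA}) fails there.

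Finally, the semi-flat metric has K\"ahler potential a constant multiple of $\phi$, in complex coordinates whose real parts are the $u_j$ \cite{H}. Its Ricci form vanishes exactly where the Hessian of $\log\det\phi''$ does.
\vskip .25cm
\noindent{\it Remarks:}

\noindent 1. Together with Remark 1 of Section 4, this shows that Hitchin's conjecture holds for compact Calabi-Yau $n$-folds if and only if $n\le2$.

\noindent 2. Each term of $Q$ involves two Kummer surfaces $K_{ij}$ and $K_{il}$ with an elliptic factor in common. Either one alone would contribute nothing, in agreement with the fact that (\ref{MA}) holds for the product of a K3 surface and a flat torus with its product tori.

\noindent 3. Since $\tau$ is arbitrary, these examples occur as far out towards the large complex structure limit $\tau\to\infty$ as we wish, with $t$ depending on $\tau$. This does not conflict with the expectation that (\ref{MA}) emerges in that limit. Indeed ${\cal G}_p$ decays exponentially with the distance from its poles, and so $Q$ is very small on most of $B$ when $\tau$ is large and the $b_{ij}$ are bounded.

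\end{document}
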